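\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Sol}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Nb}{\underline{N}}
\newcommand{\eo}{e^{\circ}}
\newcommand{\Eloc}{E_{\mathrm{loc}}}
\newcommand{\RN}{Reissner--Nordstr\"om}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp $L^6$ Decay without Regularity Loss\\ on some Black Hole Manifolds}
\author{Claude}
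\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear waves outside a \RN{} black hole with $|Q|\le M$ or a Kerr black hole with $|a|<M$. A weighted $L^6$ norm in space is shown to decay at the Euclidean rate $t^{-2/3}$ for data which have only a finite weighted energy. Despite trapping, no regularity is lost. The rate, the weight on the data, and the power in the weight at the horizon are optimal. The constant is uniform in the charge, up to and including the critical value.
\end{abstract}

\tableofcontents

\section{Introduction}

A wave outside a black hole can fall through the horizon, escape to infinity, or linger near the light rays which orbit the hole. The last possibility is called trapping. Because of it, estimates which give a rate of decay usually require more derivatives of the data than their Euclidean counterparts. We show that none are required for the $L^6$ norm, although this norm is already critical for the Sobolev embedding of the energy space.

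We consider the equation
\begin{equation}\label{eWave}
\Box_g\tilde u=0
\end{equation}
in the exterior of a \RN{} black hole with $|Q|\le M$ or a Kerr black hole with $|a|<M$. We use Boyer--Lindquist time $t$ and the tortoise co-ordinate $x$, and write
\[
F=1-\frac{2Mr-Q^2}{r^2+a^2},\qquad u=(r^2+a^2)^{1/2}\tilde u,\qquad \jb{x}=(1+x^2)^{1/2}.
\]
The space $\tilde\M$ is $\R\times S^2$ with measure $(r^2+a^2)\,dx\,d\mu_{S^2}$. The quantity $E_s[u]$, defined in section \ref{sMethods}, is the integral at $t=0$ of the energy density times $\jb{x}^{2s}$. It contains only $u$ and its first derivatives.

\begin{theorem}\label{tMain}
If $\tilde u$ solves \eqref{eWave}, $s\ge0$, and $t\in\R$, then
\begin{align}
\|F^{1/3}\tilde u(t)\|_{L^6(\tilde\M)}&\le C\jb{t}^{-\min(s,2/3)}E_s[u]^{1/2},\label{eMain6}\\
\|\jb{x}^{-1}\tilde u(t)\|_{L^2(\tilde\M)}&\le C\jb{t}^{-\min(s,1)}E_s[u]^{1/2}.\label{eMain2}
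\end{align}
The constant depends only on $M$ in the \RN{} case, and on $M$ and $a$ in the Kerr case.
\end{theorem}

\begin{theorem}\label{tSharp}
For each $s\ge0$ and each $t$, there is a non-zero solution for which \eqref{eMain6} and \eqref{eMain2} hold in the reverse direction, with a positive constant independent of $t$. If $\beta<1/3$, then the estimate $\|F^\beta\tilde u(t)\|_{L^6(\tilde\M)}\le C\jb{t}^{-2/3}E_s[u]^{1/2}$ is false for every $s$.
\end{theorem}

Blue and Soffer \cite{BS} obtained, on \RN{} backgrounds, the rate $t^{-1/3}$ for $\|F^{1/2}\tilde u\|_{L^6}$ and the rate $t^{-1/2}$ for the norm in \eqref{eMain2}. Their hypotheses include finite $L^2$ norm, energy, and conformal charge, which together control $E_1$, and also $\epsilon$ further angular derivatives. Theorem \ref{tMain} doubles both rates, removes these derivatives, improves both weights in the $L^6$ estimate, and allows rotation.

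The closest earlier result is in their sequel \cite{BS2}. It bounds the conformal charge on the Schwarzschild manifold with a loss of $\epsilon$ angular derivatives, reducing the loss in \cite{BSt} (see also \cite{DR1}). With the Sobolev estimate of \cite{BS}, this gives the rate $t^{-2/3}$ for $Q=a=0$, with that loss, the weight $F^{1/2}$, and $s=1$. The same rate holds in Euclidean space \cite{GV}. For smoother data, decay is known on sub critical Kerr \cite{DRS1} and critical \RN{} \cite{Ar}, and much faster rates hold in bounded regions \cite{DSS,Ta,Hi,AAG}.

The loss cannot be removed from the bound on the conformal charge. Doing so would give uniform local energy decay, which trapping forbids \cite{Ra,Sb}. We therefore divide the solution according to the relative distance $d$ of its frequencies from the trapped ones. The part with $d\approx2^{-j}$ obeys a conformal estimate whose constant is a power of $j$. Since it occupies a thin region of phase space, it also obeys a Sobolev estimate whose constant is exponentially small in $j$. The product is summable.

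Several ingredients come from earlier work. Lemma \ref{lBarrier} is a variant of the logarithmic estimate of Marzuola, Metcalfe, Tataru, and Tohaneanu \cite{MMTT}, for which we give a multiplier proof. The principle that such a loss need not affect $L^p$ norms appears, for Strichartz estimates, in \cite{MMTT,To,BGH}. Section \ref{sConformal} adapts the $r^p$ method of Dafermos and Rodnianski \cite{DR2}. Carter's operator is used as a symmetry, as in \cite{AB,DRS1}. For $a\ne0$, we quote the energy and Morawetz estimates of Dafermos, Rodnianski, and Shlapentokh-Rothman \cite{DRS2}.

As in \cite{BS}, the data must decay towards the horizon when $s\ge1/2$. We make no claim for $|a|=M$ or for black holes with both charge and rotation.

\subsection{Structure of the paper}

Section \ref{sWave} describes the equation and its potentials. Section \ref{sMethods} introduces the energies and two Sobolev estimates, and section \ref{sMorawetz} gives the basic Morawetz estimate. In section \ref{sPhase}, we construct frequency localisations which preserve the equation, and measure the loss near the trapped frequencies. Section \ref{sConformal} proves the conformal estimate for localised solutions. Section \ref{sAnalysis} proves the improved Sobolev estimate and the two theorems.

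We scale so that $M=1$. Constants, including those implicit in $\lesssim$ and $\approx$, may depend on $a$ but never on $Q$. A prime denotes $\partial_x$, and an unmarked norm is an $L^2$ norm.

\section{The wave equation on the \RN{} and Kerr spaces}\label{sWave}

\subsection{The wave equation}

Either $a=0$ and $|Q|\le1$, or $Q=0$ and $|a|<1$. Let
\[
\Delta=r^2-2r+a^2+Q^2=(r-r_-)(r-r_+),\qquad r_-\le1\le r_+.
\]
Note that $\Delta\le(r-1)^2$. The exterior region $r>r_+$ is parametrised by $x\in\R$ through $dr/dx=F$ and $r(0)=3$. Put
\[
W=\frac{\Delta}{(r^2+a^2)^2},\qquad
V=W\,\frac{a^2\Delta+2r(r^2-a^2-Q^2r)}{(r^2+a^2)^2},\qquad
\Omega=\frac{a}{r^2+a^2},
\]
and let $\Omega_+$ be the value of $\Omega$ at $r_+$. With $T=\partial_t+\Omega\partial_\phi$, equation \eqref{eWave} becomes
\begin{equation}\label{eP}
\PP u:=T^2u-u''+W\KK u+Vu=0,\qquad
\KK=-\Delta_{S^2}-2a\partial_t\partial_\phi-a^2\sin^2\theta\,\partial_t^2.
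\end{equation}
Waves travel with bounded speed in $x$. The map $(t,\phi)\mapsto(-t,-\phi)$ preserves the equation, so it is enough to prove the theorems for $t\ge0$.

We write $\Sol$ for the complex solutions with smooth, compactly supported data, and $\M$ for $\R\times S^2$ with measure $d\mu=dx\,d\mu_{S^2}$. The norms in theorem \ref{tMain} are $\|W^{1/3}u\|_{L^6(\M)}$ and $\|\jb{x}^{-1}u\|_{L^2(\M)}$.

\subsection{The potentials}

The next lemma says that the potentials are repulsive in both ends, uniformly in the charge.

\begin{lemma}\label{lPot}
The coefficients satisfy
\[
0<V\lesssim W\le\tfrac1{16},\qquad W\lesssim\jb{x}^{-2},\qquad |W'|\lesssim W,\qquad |\Omega'|\lesssim\jb{x}^{-2}W^{1/2}.
\]
For $x\ge-2$, we have $W\approx\jb{x}^{-2}$ and $|\Omega|\lesssim W$. For $x\le2$, we have $|\Omega-\Omega_+|\lesssim W$. There is an $X_0$ such that $x^2W$ and $x^2V$ decrease with $|x|$ in each half of $\{|x|\ge X_0\}$.
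\end{lemma}
\begin{proof}
We have $r^2-a^2-Q^2r\ge r(r-1)>0$ and $W\le(r-1)^2/r^4\le1/16$. Apart from the uniform bound $W\lesssim\jb{x}^{-2}$, which follows from the last assertion, the inequalities can be read from the formulae. It remains to prove the last assertion.

In the Kerr case, $W'/W$ and $V'/V$ have positive limits as $x\to-\infty$. As $x\to\infty$, we have $x=r+2\log r+O(1)$, so both
\[
(\log x^2W)'=\frac2x-\frac2r+O(r^{-2})\quad\text{and}\quad(\log x^2V)'=\frac2x-\frac3r+O(r^{-2})
\]
are eventually negative.

For $a=0$, let $y=1/r$, $q=Q^2$, and $\varrho=W^{-1/2}$. Then $y'=-W$, $W=y^2F$, and $V=2y(1-qy)W$. Differentiation gives
\[
\varrho''=y^2F^{-1/2}\big(2(1-qy)F+(1-q)y\big)\ge2\varrho^{-2},
\]
where we used $(1-qy)^2=1-q+qF\ge F$. The function $H=x\varrho'-\varrho$ has $H'=x\varrho''$, so it increases with $|x|$.

If $H$ were bounded in one end, then $(\varrho/x)'=H/x^2$ would give $\varrho\lesssim|x|$ there. Then $|H'|\gtrsim1/|x|$, a contradiction. Thus $H\to\infty$ in both ends. By monotonicity in $|x|$ and continuity in $Q\in[-1,1]$, this limit is uniform in $Q$.

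Since $x(\log x^2W)'=-2H/\varrho$, the claim for $W$ follows. Finally,
\[
x\big(\log(V/W)\big)'=-xW\Big(\frac1y-\frac q{1-qy}\Big).
\]
This is negative for $x>0$, and at most $3|x|W\lesssim1/\varrho$ for $x<0$. The claim for $V$ follows.
\end{proof}

\section{Methods for pointwise in time decay}\label{sMethods}

\subsection{Densities and weighted energies}

Let $\nabla$ be the gradient on $S^2$, and let $\Phi=\partial_\phi$ be regarded as a vector field on $S^2$. If $Du=\nabla u+a(\partial_tu)\Phi$, then $\KK=D^*D$ on $\R_t\times S^2$.

\begin{definition}
The energy density and the weighted energies are
\[
e[u]=|Tu|^2+|u'|^2+W|\nabla u|^2+\jb{x}^{-2}|u|^2,\qquad E_s[u](t)=\int_\M\jb{x}^{2s}e[u]\,d\mu.
\]
We write $E=E_0$, and omit the time when it is zero. We also use
\[
U=W|Du|^2+V|u|^2,\qquad \eo=|Tu|^2+|u'|^2+U.
\]
\end{definition}

Since $a\Omega\le1/2$, we have $|Du|+|Tu|\approx|\nabla u|+|Tu|$. Hardy's inequality,
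\begin{equation}\label{eHardy}
\int_{-A}^A\jb{x}^{-2}|f|^2dx\lesssim\int_{-A}^A|f'|^2dx+\int_{-1}^1|f|^2dx,\qquad1\le A\le\infty,
\end{equation}
then shows that $E\approx\int\eo\,d\mu$.

A dyadic partition of unity, applied to the data, splits a solution as $u=\sum_{k\ge0}u_k$. The data of $u_k$ are supported where $\jb{x}\approx2^k$, and
\begin{equation}\label{eDyadic}
E_s[u]\approx\sum_k4^{ks}E[u_k],\qquad0\le s\le1.
\end{equation}
Thus the data spaces are retracts of weighted $\ell^2$ spaces, and they form a complex interpolation scale. The class $\Sol$ is dense in each of them.

Our space-time multipliers are built from $N_\pm=T\pm\partial_x$.

\begin{lemma}\label{lCurrent}
Given $f=f(x)\ge0$, put
\begin{align*}
J^t_\pm&=f\big(|N_\pm u|^2+U-2aW\re(\overline{N_\pm u}\,\Phi\cdot Du)\big),\qquad J^x_\pm=\mp f\big(|N_\pm u|^2-U\big),\\
B_\pm&=\pm\big(f'|N_\pm u|^2-(fW)'|Du|^2-(fV)'|u|^2+2f\Omega'\re(\overline{N_\pm u}\,\partial_\phi u)\big).
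\end{align*}
After integration over $S^2$,
\[
\partial_tJ_\pm^t+\partial_xJ_\pm^x+B_\pm=2f\re(\overline{N_\pm u}\,\PP u).
\]
On a graph $t=k(x)$ with $|k'|\le1-2W$, the flux density satisfies
\begin{equation}\label{eFlux}
J^t_\pm-k'J^x_\pm\approx f\big((1\pm k')|N_\pm u|^2+(1\mp k')U\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $\PP=N_\mp N_\pm\pm\Omega'\partial_\phi+WD^*D+V$. The operators $D$ and $N_\pm$ commute, and $N_\pm$ acts on spherical integrals as $\partial_t\pm\partial_x$. The product rule gives the identity. The cross term in $J^t_\pm$ is at most $2fW^{1/2}|N_\pm u|U^{1/2}$ in size. Since $1-k'^2\ge2W$, this gives \eqref{eFlux}.
\end{proof}

The \emph{energy current} is $J_++J_-$ with $f=1$. Its time component is comparable to $\eo$. By lemma \ref{lPot}, its bulk term is $O(\jb{x}^{-2}\eo)$.

\subsection{Sobolev estimates}

The following standard summation lemma will be used twice.

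\begin{lemma}\label{lSum}
Let $\nu$ range over part of a geometric progression of ratio $2^{1/3}$. On any measure space, if $\|f_\nu\|_{L^2}\le\nu^{-1}c_\nu$ and $\|f_\nu\|_{L^\infty}\le\epsilon\nu^{1/2}c_\nu$, then $\|\sum f_\nu\|_{L^6}\lesssim\epsilon^{2/3}\|c\|_{\ell^2}$.
\end{lemma}
\begin{proof}
Expand the sixth power and order the indices as $\nu_1\le\dots\le\nu_6$. Put the first four factors in $L^\infty$ and sum over their indices. What remains is bounded by a constant times
\[
\epsilon^4\|c\|_{\ell^\infty}^4\sum_{\nu_5\le\nu_6}\frac{\nu_5}{\nu_6}c_{\nu_5}c_{\nu_6}\lesssim\epsilon^4\|c\|_{\ell^2}^6.\qedhere
\]
\end{proof}

The next estimate is responsible for the weight $F^{1/3}$ and the endpoint $s=2/3$. Let $L=(1-\Delta_{S^2})^{1/2}$.

\begin{lemma}\label{lSobolev}
Let $\eta_k=2^k\eta_0>0$. If finitely many functions $f_k\in C_c^\infty(\M)$ satisfy
\[
\|f_k'\|+\|\jb{x}^{-1}f_k\|+\eta_k^{-1}\|W^{1/2}Lf_k\|\le A_k,
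\]
then $\|W^{1/3}\sum f_k\|_{L^6}^2\lesssim\sum\eta_k^{4/3}A_k^2$. In particular, $\|W^{1/3}u(t)\|_{L^6}^2\lesssim E[u](t)$.
\end{lemma}
\begin{proof}
Expand in an orthonormal basis of spherical harmonics. By $H^{2/3}(S^2)\subset L^6(S^2)$ and Minkowski's inequality, it is enough to treat one coefficient, on which $L$ is a number, and to bound $\|(L^2W)^{1/3}\sum f_k\|_{L^6(\R)}$.

For $|y|\le1$, bound $|f(x)|^2$ by $|f(y)|^2$ plus the integral of $2|ff'|$ between $y$ and $x$. On that interval $W\gtrsim W(x)$, by lemma \ref{lPot}. Averaging over $y$ gives
\[
LW(x)^{1/2}|f(x)|^2\lesssim\|LW^{1/2}f\|\big(\|f'\|+\|\jb{x}^{-1}f\|\big).
\]
Give $\R$ the measure $LW^{1/2}dx$, and put $g_k=(L^2W)^{1/4}f_k$. Then $\|g_k\|_{L^2}\le\eta_kA_k$ and $\|g_k\|_{L^\infty}\lesssim\eta_k^{1/2}A_k$, while $\|\sum g_k\|_{L^6}$ is the norm to be bounded. Apply lemma \ref{lSum} with $\nu=\eta_k^{-1/3}$ and $c_\nu=\eta_k^{2/3}A_k$.
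\end{proof}

\section{Morawetz estimates}\label{sMorawetz}

The solution and its radial derivative satisfy a local decay estimate with no loss. We begin with an elementary lemma, which is also needed in section \ref{sAnalysis}.

\begin{lemma}\label{lSlope}
Let $w''+Pw=f$ on $\R$, with all functions real and $P$ continuous. Suppose that $w$ has compact support, or that $P>0$ outside a compact set. If $w'^2+Pw^2\le A^2$ everywhere, then $|w'|\le A+\|f\|_{L^1}$.
\end{lemma}
\begin{proof}
Only points with $P(x)<0$ need attention, and we may assume $w'(x)>0$. If $w(x)\ge0$, move to the right until $w'$ or $P$ vanishes. Along the way $w\ge0$, so $w''\ge f$. At the end point $w'\le A$, and the claim follows. If $w(x)<0$, move to the left instead and use $w''\le f$.
\end{proof}

\begin{theorem}[Local decay]\label{tLD}
For $u\in\Sol$ and $A<\infty$,
\[
\sup_tE[u](t)\lesssim E[u],\qquad\int_\R\int_{|x|\le A}\big(|u'|^2+|u|^2\big)\,d\mu\,dt\le C_AE[u].
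\]
\end{theorem}
\begin{proof}
\emph{The \RN{} case.} Here $\int\eo\,d\mu$ is conserved. On a spherical harmonic, the potential is
\[
V_l=V+l(l+1)W=y^2(1-r_+y)(1-r_-y)\big(l(l+1)+2y-2Q^2y^2\big),\qquad y=1/r.
\]
Its logarithm is strictly concave in $y$. Hence $V_l$ increases to a single maximum and then decreases.

Since $0\le V_l\in L^1(\R)$, the operator $-\partial_x^2+V_l$ is unitarily diagonalised by its scattering solutions $(2\pi)^{-1/2}\psi(x,k)$, $k\in\R\setminus\{0\}$ \cite[Chapter 5]{Ya}. These solve $\psi''+(k^2-V_l)\psi=0$. In each end they are asymptotic to combinations of $e^{\pm ikx}$ with coefficients of modulus at most one.

Let $w$ be the real or imaginary part of $\psi$. The function $w'^2+(k^2-V_l)w^2$ has derivative $-V_l'w^2$, so it decreases and then increases. It is therefore at most $4k^2$, which bounds its limits. Lemma \ref{lSlope} gives $|\psi'|\lesssim|k|$. Integrating the equation now gives, for $0\le x\le1$,
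\[
\psi(0,k)\int_0^x(V_l-k^2)=O\big(|k|(1+l^2+k^2)\big).
\]
The functions $1,W,V$ are polynomials in $y$ with lowest terms $1,y^2,2y^3$. They are thus linearly independent on $0\le x\le1$, uniformly in $Q$ by compactness. So for some $x\in[0,1]$, the integral has size at least $c(1+l^2+k^2)$. Hence $|\psi(0,k)|\lesssim|k|$, and $|\psi|+|\psi'|\le C_A|k|$ for $|x|\le A$.

Each spherical harmonic coefficient of $u$ has the form $\sum_\pm\int e^{\pm i|k|t}\alpha_\pm(k)\psi(x,k)\,dk$, where $\sum_\pm\|k\alpha_\pm\|^2$ is comparable to its energy. Plancherel's theorem in $t$ and summation over the harmonics give the result.

\emph{The Kerr case.} Let $t^*=t+\bar t(r)$ be the Kerr-star time, whose level sets cross the future horizon $\mathcal H^+$. Let $\mathcal F$ be the energy flux of $\tilde u$ for a stationary vector field which is timelike in $r>r_+$, equals $\partial_t+\Omega_+\partial_\phi$ near the horizon, and equals $\partial_t$ near infinity. Theorems 7.1 and 7.2 of \cite{DRS2} contain the following estimate, for $|a|<1$ and smooth, compactly supported data on $\{t^*=0\}$:
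\[
\sup_{\tau\ge0}\mathcal F(t^*=\tau)+\mathcal F(\mathcal H^+\cap\{t^*\ge0\})+\int_{t^*\ge0,\ |x|\le A}\big(|\tilde u'|^2+|\tilde u|^2\big)\,d\mu\,dt\le C_A\,\mathcal F(t^*=0).
\]
The difference $t-t^*$ is unbounded only near the horizon, where the vector field is Killing. For $u\in\Sol$, the energy estimate between the two slices therefore gives
\[
\mathcal F(t=\tau)\approx\mathcal F(t^*=\tau)+\mathcal F(\mathcal H^+\cap\{t^*\le\tau\}).
\]
By Hardy's inequality, $\mathcal F(t=\tau)\approx E[u](\tau)$. This proves the theorem for $t\ge0$, and time reversal gives the rest.
\end{proof}

\section{Phase space localisation}\label{sPhase}

From now on, $X\ge\max(X_0,3)$ is a fixed large constant. Its size is dictated only by the absorption of an error term in the proof of lemma \ref{lHierarchy}. Put
\[
\Eloc[u](t)=\int_{|x|\le X+1}e[u]\,d\mu.
\]

\subsection{Phase space variables and filters}

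The operator $-\partial_t^2+\KK$ is the positive Laplacian of a complete metric on $\R_t\times S^2$. This metric is invariant under translation in $t$ and $\phi$, and satisfies $|dt|^2\le2$. The phase space variables are the commuting self-adjoint operators
\[
\omega=i\partial_t,\qquad n=-i\partial_\phi,\qquad\sigma=(-\partial_t^2+\KK)^{1/2}.
\]
They are diagonalised by the Fourier transform in $t$, followed by an eigenfunction expansion on $S^2$. We use the same letters for their spectral values, and set
\[
\xi=(\omega,n,\sigma)\in\R^3,\qquad\lambda=(1+|\xi|^2)^{1/2},\qquad K=\sigma^2-\omega^2,\qquad\omega_+=\omega-\Omega_+n.
\]
Since $\KK=D^*D$ and $|\partial_\phi v|\le|Dv|+|a\partial_tv|$, the joint spectrum lies in the cone
\[
\Gamma=\{K\ge0,\ |n|\le K^{1/2}+|a\omega|\}.
\]
By ellipticity, $\|\lambda^kv\|\approx\|v\|_{H^k(\R\times S^2)}$. In these variables,
\[
\PP=-\partial_x^2-P+V,\qquad P(x,\xi)=(\omega-\Omega n)^2-WK.
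\]

Functions of $\xi$ commute with $\PP$, but are generally not local in time. We use a class of them which is.

\begin{definition}
A \emph{filter of range $k$} is a bounded function $m$ on $\R^3$, even in $\sigma$, whose Fourier transform is supported in the ball of radius $k/2$. It acts, for each $x$, as the operator $m(\omega,n,\sigma)$.
\end{definition}

Ranges add under multiplication. A filter of range $k$ is a strong limit of superpositions of the operators $e^{is_1\omega+is_2n}\cos(s_3\sigma)$ with $|(s_1,s_2,s_3)|\le k/2+o(1)$. By finite propagation speed for $\cos(s_3\sigma)$, it moves supports in $t$ by less than $k$. Filters therefore act on all smooth functions, and they preserve $\Sol$.

If $m$ has range $3$, then
\begin{equation}\label{eFilterE}
E_s[mu]\lesssim\sup_\Gamma|m|^2\,E_s[u],\qquad u\in\Sol,\quad0\le s\le1.
\end{equation}
Indeed, $m$ commutes with $T$, $\partial_x$, and functions of $x$, and it is bounded on $H^1(\R\times S^2)$. Since $W(|\partial_tu|^2+|u|^2)\lesssim e[u]$, a cut off in time gives
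\[
\int_{-1}^1E_s[mu](t)\,dt\lesssim\sup_\Gamma|m|^2\int_{-5}^5E_s[u](t)\,dt.
\]
For any solution, $E_s(t)\approx E_s(0)$ when $|t|\le5$, by \eqref{eDyadic}, theorem \ref{tLD}, and finite speed of propagation. This proves \eqref{eFilterE}.

Trapped frequencies are those for which $P$ has a double zero in $x$. The following functions measure the distance from them and the resulting loss.

\begin{definition}
For $\xi\in\R^3$, let
\[
d(\xi)=\lambda^{-1}+\lambda^{-2}\min_{|x|\le X+3}\big(|P|+|P'|\big),\qquad\Lambda=\log(2+1/d).
\]
A filter $m$ is \emph{admissible} if it has range $3$ and $\Lambda|m|\le1$ on $\Gamma$.
\end{definition}

We have $\lambda^{-1}\le d\lesssim1$. Since $P$ is quadratic in $\xi$, the function $\lambda^2d$ changes by $O(\jb{\eta}^2\lambda)$ between $\xi$ and $\xi+\eta$. Hence
\begin{equation}\label{eTemperate}
\jb{\eta}^{-4}d(\xi)\lesssim d(\xi+\eta)\lesssim\jb{\eta}^4d(\xi).
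\end{equation}

We need the known facts that trapped orbits are unstable and stay away from the superradiant thresholds $\omega=0$ and $\omega_+=0$ (compare \cite{DRS1}).

\begin{lemma}\label{lUnstable}
There is a $c_0>0$ with the following property. If $\xi\in\Gamma$, $\lambda\ge1/c_0$, $|x|\le X+3$, and $|P|+|P'|\le c_0\lambda^2$ at $(x,\xi)$, then $P''\ge c_0\lambda^2$ there, and $|\omega\omega_+|\ge c_0\lambda^2$.
\end{lemma}
\begin{proof}
By homogeneity and compactness in $(x,\xi/|\xi|,Q)$, it is enough to show that $P''>0$ and $\omega\omega_+\ne0$ at a double zero with $\xi\in\Gamma\setminus\{0\}$. Write
\begin{equation}\label{eQuartic}
R=(r^2+a^2)^2P=Y^2-K\Delta,\qquad Y=(r^2+a^2)\omega-an.
\end{equation}
If $K=0$, then $|Y|\ge r^2|\omega|>0$, and $R$ has no zero. So $K>0$. The equations $R=\partial_rR=0$ then give $\omega\ne0$ and
\[
Y=\frac{2r\omega\Delta}{r-1},\qquad K=\frac{4r^2\omega^2\Delta}{(r-1)^2}\le4r^2\omega^2.
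\]
Thus $\partial_r^2R=8r^2\omega^2+4\omega Y-2K>0$. Also, since $r_-\le1$,
\[
(r_+^2+a^2)\omega_+=Y-(r^2-r_+^2)\omega=\omega(r-r_+)\Big(2r\,\frac{r-r_-}{r-1}-r-r_+\Big)\ne0.\qedhere
\]
\end{proof}

\subsection{Estimates near the top of the potential barrier}

The radial equation recovers the derivatives missing from theorem \ref{tLD}, at the cost of one factor of $\Lambda$.

\begin{lemma}\label{lBarrier}
If $\xi\in\Gamma$ and $w''+Pw=f$, then
\[
\lambda\|w\|_{L^2(|x|\le X+1)}\lesssim\Lambda S,\qquad S=\|w'\|+\|w\|+\|f\|,
\]
where the norms in $S$ are taken over $|x|\le X+2$.
\end{lemma}
\begin{proof}
We may assume that $w$ is real and $\lambda$ is large. Multiplying $w$ by a fixed cut off increases $S$ by at most a constant factor, so we may assume that $w$ is supported in a short interval.

We have $|\partial_x^kP|\lesssim\lambda^2$. By lemma \ref{lUnstable}, we can therefore arrange one of three cases on an interval in $[-X-2,X+2]$ which contains the support:
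\begin{enumerate}
\item $|P|\gtrsim\lambda^2$;
\item $|P'|\gtrsim\lambda^2$;
\item $P''\gtrsim\lambda^2$, and $P'$ has a zero.
\end{enumerate}
Multiplying the equation by $2gw'+kw$, for smooth $g$ and $k$, gives
\begin{equation}\label{eVirial}
\int(g'+k)w'^2+\big(gP'+(g'-k)P-\tfrac12k''\big)w^2=-\int f(2gw'+kw).
\end{equation}
The choices $(g,k)=(0,1)$ and $(1,0)$ settle the first two cases.

In the third case, translate the zero of $P'$ to the origin. Then
\[
P=\lambda^2\big(\alpha+\kappa x^2+O(|x|^3)\big),\qquad P'=\lambda^2\big(2\kappa x+O(x^2)\big),\qquad\kappa\approx1.
\]
The choice $(g,k)=(x,1)$ gives $\lambda\|xw\|\lesssim S$. Let $\delta=|\alpha|+\lambda^{-1}$, so that $\delta\ge d$. For a small constant $\epsilon$, put
\begin{gather*}
\ell^2=\delta/\epsilon,\qquad\rho=(x^2+\ell^2)^{1/2},\qquad\Theta=1+\log(\rho/\ell),\\
g=x\Theta\rho^{-2},\qquad b=(1-2\Theta)x^2\rho^{-4},\qquad k=g'-b.
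\end{gather*}
In the rest of the proof, implicit constants are independent of $\epsilon$. On the support of $w$,
\[
\Theta\lesssim\Lambda,\qquad\rho^{-2}\le\Theta\rho^{-2}\le\ell^{-2}\le\epsilon\lambda.
\]
It follows that
\[
|g|\lesssim\Lambda/\rho,\qquad|k|\lesssim\epsilon\lambda,\qquad|k''|\lesssim\Theta\rho^{-4}\le\epsilon^2\lambda^2,\qquad|b\alpha|\le2\epsilon x^2\rho^{-2}.
\]
A direct computation gives
\[
g'+k=\frac{x^2+2\Theta\ell^2}{\rho^4}\ge\frac1{\rho^2},\qquad2xg+bx^2=x^2(g'+k).
\]
Therefore
\[
gP'+bP\ge\lambda^2\big((\kappa-2\epsilon)x^2\rho^{-2}-C\Lambda x^2\rho^{-1}\big).
\]
Let $I^2=\|w'/\rho\|^2+\lambda^2\|xw/\rho\|^2$. Using $\lambda\|xw\|\lesssim S$ for the last term above, we obtain from \eqref{eVirial} that
\[
I^2\lesssim\Lambda SI+\epsilon\lambda\|w\|S+\epsilon^2\lambda^2\|w\|^2,\qquad\text{and so}\qquad I\lesssim\Lambda S+\epsilon\lambda\|w\|.
\]

It remains to control $w$ where $|x|\le\ell$. Put $z=w/\rho$. Integration by parts gives
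\[
\lambda\|z\|^2\le\|z'\|^2+\lambda^2\|xz\|^2,\qquad\int Pz^2=\|z'\|^2-\|(1/\rho)'w\|^2+\int fw\rho^{-2}.
\]
Since $P=\lambda^2(\alpha+O(x^2))$, these imply
\[
\delta\lambda^2\|z\|^2\lesssim I^2+S^2+\epsilon^2\lambda^2\|w\|^2.
\]
Hence
\[
\lambda^2\|w\|^2=\lambda^2\|xz\|^2+\epsilon^{-1}\delta\lambda^2\|z\|^2\lesssim\epsilon^{-1}\Lambda^2S^2+\epsilon\lambda^2\|w\|^2.
\]
For small $\epsilon$, the last term is absorbed.
\end{proof}

\begin{corollary}\label{cLD}
If $m$ is admissible and $u\in\Sol$, then $\int_\R\Eloc[mu]\,dt\lesssim E[u]$.
\end{corollary}
\begin{proof}
Let $v=\chi(t)u$, where $\chi=1$ for $|t|\le t_1+3$ and $\chi$ falls to zero over two intervals of unit length. By theorem \ref{tLD}, the space-time $L^2$ norms of $v$, $v'$, and $\PP v=[\PP,\chi]u$ over $|x|\le X+2$ are $O(E[u]^{1/2})$, uniformly in $t_1$.

Apply lemma \ref{lBarrier} at each frequency, with $f=Vv-\PP v$. Plancherel's theorem gives the same bound for $\lambda mv$ and $mv'$ over $|x|\le X+1$. Since $mv=mu$ for $|t|\le t_1$, we can let $t_1\to\infty$.
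\end{proof}

\section{Conformal estimates}\label{sConformal}

In this section, we show that two admissible filters suffice to give the decay which a bounded conformal charge would give.

Let $\beta:\R\to[0,1]$ be smooth, zero on $(-\infty,X]$, and one on $[X+1,\infty)$. Define $h$ by
\[
h(0)=0,\qquad h'=\sgn(x)\,\beta(|x|-1)\,(1-2W).
\]
Then $h=0$ for $|x|\le X+1$, $0\le|x|-h\lesssim1$, and $2W\le1-|h'|\lesssim W$. Let $\Sigma_\tau$ be the graph $t=\tau+h(x)$. Let $N=T+\sgn(x)\partial_x$ and $\Nb=T-\sgn(x)\partial_x$. For $p\in\{0,1\}$, put
\[
b_p=\jb{x}^p|Nu|^2+\jb{x}^{-2}|\Nb u|^2+U,\qquad\EE_p[u](\tau)=\int_{\Sigma_\tau}b_p\,d\mu.
\]

We first localise the earlier estimates to each side of $\Sigma_\tau$.

\begin{lemma}\label{lLocalise}
If $u\in\Sol$, $m$ is admissible, and $t,\tau\ge0$, then
\begin{align}
\int_{h>t+\tau}\eo(t)\,d\mu&\lesssim\int_{h>\tau}\eo(0)\,d\mu,\label{eOuter}\\
\int_{h\le t-\tau}\eo(t)\,d\mu+\int_{\tau+3}^\infty\Eloc[mu](t')\,dt'&\lesssim\EE_0[u](\tau).\label{eInner}
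\end{align}
\end{lemma}
\begin{proof}
In the region $h>t+\tau$, we have $|x|\ge t$, so the bulk term of the energy current is $O(\jb{t}^{-2}\eo)$. The flux leaving the region is non-negative by \eqref{eFlux}. Gronwall's inequality gives \eqref{eOuter}.

For \eqref{eInner}, note that the derivative in $x$ of $\|u(\tau+h(x),x)\|_{L^2(S^2)}$ is bounded by the $L^2(S^2)$ norm of
\[
(\partial_x+h'T)u=\tfrac12(1+h')N_+u-\tfrac12(1-h')N_-u.
\]
Thus \eqref{eHardy} gives $\int_{\Sigma_\tau}\jb{x}^{-2}|u|^2\lesssim\EE_0(\tau)$.

Let $\chi$ take values in $[0,1]$, equal one on $[-1,1]$, and vanish outside $[-2,2]$. For large $A$, define $h_A$ by $h_A(0)=0$ and $h_A'=\chi(x/2A)h'$. The graph $t=\tau+h_A$ is a Cauchy surface. Let $u_A\in\Sol$ have the same Cauchy data there as $\chi(x/A)u$. Its energy flux through the graph is $O(\EE_0[u](\tau))$.

Between $\{t=\tau\}$ and this graph, $|x|\ge t-\tau$. Gronwall's inequality, applied backwards in time, gives $E[u_A](\tau)\lesssim\EE_0[u](\tau)$, uniformly in $A$. On any compact subset of $\{t\ge\tau+h\}$, we have $u_A=u$ once $A$ is large. Apply theorem \ref{tLD} and corollary \ref{cLD} to $u_A$, recall that $m$ has range $3$, and let $A\to\infty$.
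\end{proof}

Next we prove the weighted estimates, in both ends at once.

\begin{lemma}\label{lHierarchy}
For $u\in\Sol$ and $\tau\ge0$,
\begin{align}
\int_\tau^\infty\EE_0&\lesssim\EE_1(\tau)+\int_\tau^\infty\Eloc,\label{eH0}\\
\int_0^\infty\EE_1+\sup_{t\ge0}\int_\M x^2U\,d\mu&\lesssim E_1[u]+\int_0^\infty\Eloc.\label{eH1}
\end{align}
\end{lemma}
\begin{proof}
For $p\in\{0,1\}$, add the current of lemma \ref{lCurrent} for $N$, with $f=\beta(|x|)(|x|+px^2)$, to the current for $\Nb$, with $f=\beta(|x|)/|x|$. Let $g=p+|x|^{-1}-|x|^{-3}$. For $|x|\ge X+1$, the part of the bulk term not involving $\Omega'$ is
\[
(1+2p|x|)|Nu|^2+x^{-2}|\Nb u|^2-\partial_{|x|}(g\,x^2W)|Du|^2-\partial_{|x|}(g\,x^2V)|u|^2.
\]
Since $g\ge0$ and $\partial_{|x|}g\le-1/(2x^2)$, lemma \ref{lPot} shows that this is at least $b_p/2$.

Because $W|\nabla u|^2\lesssim b_p$, the terms involving $\Omega'$ are bounded by
\[
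Cx^{-2}W^{1/2}|\nabla u|\big(|x|^{p+1}|Nu|+|x|^{-1}|\Nb u|\big)\lesssim|x|^{-1/2}b_p.
\]
The constant here does not depend on $X$, so these terms are absorbed when $X$ is large. For $|x|\le X+1$, both the bulk term and $b_p$ are $O(e)$.

By \eqref{eFlux}, the fluxes through surfaces of constant $t$ are non-negative. For $p=0$, the flux through $\Sigma_\tau$ is $O(\EE_1(\tau))$. Integrating over $\{\tau+h\le t\le t_1\}$ and letting $t_1\to\infty$ gives \eqref{eH0}.

For $p=1$, integrate over $\{0\le t\le t_1\}$. The initial flux is $O(E_1[u])$, and the final flux controls $x^2U$ for $|x|\ge X+1$. The energy controls it for $|x|\le X+1$. This gives \eqref{eH1}.
\end{proof}

\begin{proposition}\label{pConformal}
Let $m_1,m_2$ be admissible, $u\in\Sol$, and $w=m_2m_1u$. At each time $t\ge0$,
\[
\|w\|^2+\jb{t}^2\Big(\|W^{1/2}Lw\|^2+\|\jb{x}^{-1}w\|^2+\int_\M\jb{x}^{-2}e[w]\,d\mu\Big)\lesssim E_1[u].
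\]
\end{proposition}
\begin{proof}
Normalise $E_1[u]=1$, and let $v=m_1u$. By \eqref{eFilterE} and corollary \ref{cLD}, the right side of \eqref{eH1} is bounded for both $v$ and $w$. In particular, $\int_0^\infty\EE_0[v]\lesssim1$.

Apply \eqref{eInner} to $v$ with $m=m_2$, and integrate in $\tau$. Together with corollary \ref{cLD}, this gives $\int_0^\infty\jb{t}\Eloc[w]\,dt\lesssim1$. Integrating \eqref{eH0} for $w$ in $\tau$ now gives
\[
\int_0^\infty\tau\,\EE_0[w](\tau)\,d\tau\lesssim1.
\]
Multiply \eqref{eOuter} and \eqref{eInner} for $w$ by $\tau$, and integrate in $\tau$. This bounds $\int(t-h)^2\eo[w]\,d\mu$. Adding the energy bound and \eqref{eH1}, we obtain
\begin{equation}\label{eConf}
\int_\M\big(\jb{t-|x|}^2\eo[w]+x^2U[w]\big)\,d\mu\lesssim1.
\end{equation}

To bound $\|w\|$, use
\[
\int_0^\infty|w|^2dx=t\,|w(t,0)|^2+2\re\int_0^\infty(t-x)\,\bar ww'\,dx
\]
and its mirror image. After integration over $S^2$, the boundary term is bounded by $Ct\int_{|x|\le1}\eo\,d\mu$. Thus \eqref{eConf} gives $\|w\|\lesssim1$.

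This also bounds $\jb{t}\jb{x}^{-1}w$ in $L^2(|x|\ge1+t/2)$. In the remaining region, use \eqref{eHardy} and \eqref{eConf}. The derivative terms follow from \eqref{eConf} and the inequalities
\[
\jb{t}^2\lesssim\jb{t-|x|}^2+x^2,\qquad x^2W|\nabla w|^2\lesssim x^2U+|Tw|^2.\qedhere
\]
\end{proof}

\section{Phase space analysis of the $L^6$ norm}\label{sAnalysis}

\subsection{A Sobolev estimate near the trapped frequencies}

We now show that the Sobolev constant is small where $d$ is small. The size of the exponents is irrelevant, and we do not optimise them. The first step improves Bernstein's inequality at fixed $x$.

\begin{lemma}\label{lBernstein}
Let $\nu\ge1$ and $0<\delta\lesssim1$. If $y\in L^2(\R_t\times S^2)$ has spectrum in $\{\lambda\le2\nu,\ d\le2\delta\}$, then
\[
\|y\|_{L^\infty}\lesssim\delta^{1/60}\nu^{3/2}\|y\|.
\]
\end{lemma}
\begin{proof}
We may assume $\delta\ge1/(4\nu)$, since otherwise $y=0$.

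Let $\DD(\omega,n,K)$ be the resultant in $r$ of the quartic $R$ in \eqref{eQuartic} and the cubic $\partial_rR$. It is homogeneous of degree $14$ in $\xi$. It can be written as $A_1R+A_2\partial_rR$, where the $A_i$ are polynomials in $(r,\xi)$ of degree $12$ in $\xi$. Evaluating at the minimum in the definition of $d$ gives $|\DD|\lesssim\lambda^{14}d$. Thus $\DD$ defines a differential operator of order $14$ on $\R\times S^2$, and
\begin{equation}\label{eQuasi}
\|y\|_{H^k}\lesssim\nu^k\|y\|,\qquad\|\DD y\|_{H^k}\lesssim\delta\nu^{14+k}\|y\|,\qquad0\le k\le16.
\end{equation}

Fix a point, and let $q(\zeta)$, $\zeta\in\R^3$, be the principal symbol of $\DD$ there. It is not identically zero. Indeed, at every point there are covectors with $\omega=1$, $n=0$, and $K$ arbitrarily large. For all but finitely many $K$, the polynomial $(r^2+a^2)^2-K\Delta$ has simple roots. To see this, note that at a multiple root with $\Delta\ne0$, $K$ is a critical value of $(r^2+a^2)^2/\Delta$. A multiple root with $\Delta=0$ and $K\ne0$ would require both $r^2+a^2=0$ and $r=1$.

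By compactness in $Q$ and the point of $S^2$, it follows that $\sup_{|\zeta|\le1}|q|\approx1$. The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that, for a polynomial of degree at most $14$ on the unit ball, the set $\{|q|\le\epsilon\sup|q|\}$ has measure $O(\epsilon^{1/14})$. With homogeneity, this gives
\[
\int_{\R^3}\jb{\zeta}^{-4}|q(\zeta)|^{-1/15}d\zeta\lesssim1.
\]

Normalise $\|y\|=\nu^{-3/2}$. In normal co-ordinates at the chosen point, put $y_1(z)=\chi(\delta^{1/2}z)\,y(z/\nu)$, where $\chi$ is a fixed cut off with small support and $\chi(0)=1$. On the support of $y_1$, we have $|z|/\nu\lesssim\delta^{1/2}$. There the coefficients of $\nu^{-14}\DD$, written in the variable $z$, differ from those of $q(-i\partial_z)$ by $O(\delta^{1/2})$ in $C^2$. Derivatives of the cut off are also $O(\delta^{1/2})$. So \eqref{eQuasi} gives
\[
\|y_1\|_{H^2}+\delta^{-1/2}\|q(-i\partial_z)y_1\|_{H^2}\lesssim1.
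\]
By Fourier inversion and the Cauchy--Schwarz inequality,
\[
|y_1(0)|^2\lesssim\int\jb{\zeta}^{-4}\big(1+\delta^{-1}q^2\big)^{-1}d\zeta\lesssim\delta^{1/30}.\qedhere
\]
\end{proof}

The equation converts this into an estimate at a fixed time. Let $\gamma=1/300$. With norms in $L^2(\R\times\M)$, put
\[
\NN(v)^2=\|\lambda v\|^2+\|v'\|^2+\|\PP v\|^2.
\]

\begin{lemma}\label{lGain}
Let $v\in C_c^\infty(\R\times\M)$ be supported in $|x-x_0|\le2$. Let $m$ be a bounded function of $\xi$ with $|m|\le d^{-\gamma}|\omega\omega_+|\lambda^{-2}$. Then $\sup_t\|mv(t)\|_{L^6(\M)}\lesssim\NN(v)$, uniformly in $x_0$.
\end{lemma}
\begin{proof}
For dyadic $\nu$ and $\delta$, put
\[
c_\nu=\NN(1_{\nu\le\lambda<2\nu}v),\qquad z=z_{\nu,\delta}=\delta^\gamma\,1_{\nu\le\lambda<2\nu}\,1_{\delta\le d<2\delta}\,mv.
\]
Since functions of $\xi$ commute with $\PP$ and $\partial_x$, we have $\sum c_\nu^2=\NN(v)^2$ and $\NN(z)\lesssim c_\nu$.

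We first estimate $z$ at fixed $t$. For a function $y$, the time derivative of the total energy current is bounded by $C\int(\eo[y]+|\PP y|^2)\,d\mu$. Hence $\sup_t\int\eo[y]\,d\mu\lesssim\NN(y)^2$.

If $x_0\ge0$, take $y=\nu z/\omega$, so that $\nu z=i\partial_ty$. If $x_0<0$, take $y=\nu z/\omega_+$, so that $\nu z=i(\partial_t+\Omega_+\partial_\phi)y$. In both cases $\NN(y)\lesssim c_\nu$ by the hypothesis on $m$, and $|\nu z|^2\lesssim\eo[y]$ by lemma \ref{lPot}. Thus
\begin{equation}\label{eL2piece}
\|z(t)\|_{L^2(\M)}\lesssim\nu^{-1}c_\nu.
\end{equation}
The same argument applies to $\nu^{-2}Kz$, $\nu^{-2}\omega nz$, and $\nu^{-2}\omega^2z$. By \eqref{eP}, it gives $\|\Delta_{S^2}z(t)\|\lesssim\nu c_\nu$. The inequality $\|f\|_{L^\infty}^2\lesssim\|f\|\,\|f\|_{H^2}$ on $S^2$ then gives
\begin{equation}\label{eMixed}
\|z(t)\|_{L^2_xL^\infty(S^2)}\lesssim c_\nu.
\end{equation}

Next we estimate $z'$ at fixed $x$. Suppose that $w$ is real and supported in $|x-x_0|\le2$, and that $w''+Pw=f$. Then $(w'^2+Pw^2)'=P'w^2+2fw'$, and $|P'|\lesssim\lambda^2$. Lemma \ref{lSlope} therefore gives
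\[
\sup|w'|\lesssim\lambda\|w\|+\|w'\|+\|f\|.
\]
Applied at each frequency, this shows that $\sup_x\|z'\|_{L^2(\R_t\times S^2)}\lesssim c_\nu$. By lemma \ref{lBernstein},
\[
\|z'\|_{L^\infty}\lesssim\delta^{1/60}\nu^{3/2}c_\nu.
\]

Combine this with \eqref{eMixed}, using $\|f\|_{L^\infty(\R)}\lesssim\|f\|^{2/3}\|f'\|_{L^\infty}^{1/3}$. We find that
\[
\|z(t)\|_{L^\infty(\M)}\lesssim\delta^{1/180}\nu^{1/2}c_\nu.
\]
With \eqref{eL2piece}, lemma \ref{lSum} gives $\|\sum_\nu z_{\nu,\delta}(t)\|_{L^6}\lesssim\delta^{1/270}\NN(v)$. Since $\gamma<1/270$, we can multiply by $\delta^{-\gamma}$ and sum over $\delta\lesssim1$.
\end{proof}

\subsection{Summation over phase space}

We now construct the filters. Fix a radial Schwartz function $\varphi\ge0$ on $\R^3$, with integral one and Fourier transform supported in the ball of radius $1/2$.

\begin{definition}
With $g=\omega\omega_+/\max\big((\omega\omega_+)^2,c_0^2\lambda^4\big)$ and $j\ge0$, let
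\[
\Pi=\omega\omega_+\,(\varphi*g),\qquad p_j=\varphi*(1+2^jd)^{-1},\qquad G_j=1-\Pi^2p_j.
\]
\end{definition}

The function $g$ is $O(\lambda^{-2})$, and its gradient is $O(\lambda^{-3})$. So $\varphi*g=g+O(\lambda^{-3})$. Both $\Pi$ and $p_j$ are filters of range $1$. By lemma \ref{lUnstable}, $\omega\omega_+g=1$ on $\Gamma\cap\{d\le c_0\}$. Hence
\[
|\Pi|\lesssim|\omega\omega_+|\lambda^{-2},\qquad|1-\Pi|\lesssim d\quad\text{on }\Gamma.
\]
From \eqref{eTemperate},
\[
0\le p_j\lesssim\min\big(1,(2^jd)^{-1}\big),\qquad0\le1-p_j\lesssim\min(1,2^jd).
\]
Therefore, on $\Gamma$,
\begin{equation}\label{eGainLoss}
d^\gamma p_j\lesssim2^{-\gamma j},\qquad|G_j|\lesssim1,\qquad\Lambda|G_j|\lesssim1+j.
\end{equation}
In particular, $G_j/(C(1+j))$ is admissible.

\begin{proposition}\label{pGain}
If $w\in\Sol$, $0\le s\le1$, and $q\in\{2,6\}$, then
\[
\|\jb{x}^{-s}\Pi^2p_jw(t_0)\|_{L^q(\M)}^2\lesssim2^{-2\gamma j}\int_{t_0-4}^{t_0+4}\int_\M\jb{x}^{-2s}e[w]\,d\mu\,dt.
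\]
\end{proposition}
\begin{proof}
Let $x_0\in\mathbb Z$. Put $v=\chi(t-t_0,x-x_0)\,\Pi w$, where $\chi=1$ on $[-2,2]\times[-1,1]$ and $\chi$ is supported in $[-3,3]\times[-2,2]$. Since $\Pi w$ is a solution, $\NN(v)$ is bounded by the $H^1$ norm of $\Pi w$ on the support of the cut off.

The functions $\Pi/\omega$ and $\Pi/\omega_+$ are filters of range $1$ and size $O(\lambda^{-1})$, so they map $L^2(\R\times S^2)$ to $H^1(\R\times S^2)$. Write $\Pi w=(\Pi/\omega)\,\omega w$ if $x_0\ge0$, and $\Pi w=(\Pi/\omega_+)\,\omega_+w$ if $x_0<0$. For $|x-x_0|\le2$, the density $e[w]$ controls $|\omega w|^2$ in the first case and $|\omega_+w|^2$ in the second. Also $(\Pi w)'=\Pi w'$. Hence
\[
\NN(v)^2\lesssim\int_{t_0-4}^{t_0+4}\int_{|x-x_0|\le2}e[w]\,d\mu\,dt.
\]

At $t=t_0$ and for $|x-x_0|\le1$, we have $\Pi^2p_jw=\Pi p_jv$. By lemma \ref{lGain} and \eqref{eGainLoss}, its $L^6$ norm on this set is $O(2^{-\gamma j}\NN(v))$. By H\"older's inequality, so is its $L^2$ norm. Multiply by $\jb{x_0}^{-s}$ and sum over $x_0$, using $\ell^2\subset\ell^q$.
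\end{proof}

The exponential gain in this proposition outweighs the polynomial loss in the conformal estimate.

\begin{proof}[Proof of theorem \ref{tMain}]
By density and symmetry, we may take $u\in\Sol$ and $t\ge0$. Factoring $G_{j+1}^3-G_j^3$ and $1-G_J^3$ gives
\begin{equation}\label{eSplit}
u=G_0^3u+\sum_{j<J}\Pi^2(p_j-p_{j+1})w_j+\Pi^2p_J(1+G_J+G_J^2)u,
\end{equation}
where $w_j=(G_j^2+G_jG_{j+1}+G_{j+1}^2)u$. By proposition \ref{pGain} with $s=0$, \eqref{eFilterE}, and theorem \ref{tLD}, the last term tends to zero in $L^2(\M)$ and $L^6(\M)$ as $J\to\infty$.

For the middle terms, we claim that, for $t\ge-4$ and $0\le s\le1$,
\[
\int_\M\jb{x}^{-2s}e[w_j](t)\,d\mu\lesssim(1+j)^4\jb{t}^{-2s}E_s[u].
\]
For $s=0$, and also for $-4\le t\le0$, this is the energy bound. For $s=1$ and $t\ge0$, it follows from proposition \ref{pConformal} and \eqref{eGainLoss}. The other cases follow by interpolation. Proposition \ref{pGain} now gives, for $q\in\{2,6\}$,
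\begin{equation}\label{eTrapped}
\|\jb{x}^{-s}(u-G_0^3u)(t)\|_{L^q}\lesssim\sum_{j\ge0}2^{-\gamma j}(1+j)^2\jb{t}^{-s}E_s[u]^{1/2}\lesssim\jb{t}^{-s}E_s[u]^{1/2}.
\end{equation}

For the first term in \eqref{eSplit}, write $u=\sum u_k$ as in \eqref{eDyadic}, and let $f_k=G_0^3u_k(t)$. The energy bound and proposition \ref{pConformal}, applied to $G_0u_k$, show that lemma \ref{lSobolev} holds with $\eta_k=2^k/\jb{t}$ and $A_k=CE[u_k]^{1/2}$. Thus
\[
\|W^{1/3}G_0^3u(t)\|_{L^6}^2\lesssim\jb{t}^{-4/3}\sum_k2^{4k/3}E[u_k]\lesssim\jb{t}^{-4/3}E_{2/3}[u].
\]
Since $W^{1/3}\lesssim\jb{x}^{-2/3}$, this and \eqref{eTrapped} prove \eqref{eMain6} for $s=2/3$. Proposition \ref{pConformal} and \eqref{eTrapped} prove \eqref{eMain2} for $s=1$.

For $s=0$, both estimates follow from theorem \ref{tLD} and lemma \ref{lSobolev}. Interpolation gives the intermediate values of $s$. The larger values follow because $E_s$ increases with $s$.
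\end{proof}

\subsection{Lower bounds}

The rates are attained by an incoming wave when $s$ is small, and by an outgoing wave when $s$ is large. In this subsection, constants may depend on $s$.

\begin{proof}[Proof of theorem \ref{tSharp}]
Prescribe, at time $t$, fixed smooth data supported in $|x|\le1$, with $u(t)\ne0$. Both norms in theorem \ref{tMain} are then comparable to one. At time zero, the solution has bounded energy and is supported in $|x|\lesssim\jb{t}$. So $E_s[u]^{1/2}\lesssim\jb{t}^s$, and neither rate can be better than $\jb{t}^{-s}$.

Next, fix a real, non-zero $\chi\in C_c^\infty(-1,1)$ and a large $x_0$. Let $v=\chi(x-x_0-t)$, and let $u$ be the solution with the same data. For $t\ge0$, we have $\|\PP v(t)\|\lesssim(x_0+t)^{-2}$. Duhamel's formula and theorem \ref{tLD} give $\|(u-v)'(t)\|\lesssim1/x_0$. Hence
\[
\int_\M uv''\,d\mu=-4\pi\|\chi'\|_{L^2(\R)}^2+O(1/x_0).
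\]
Fix $x_0$ so large that the first term dominates. Then the $L^2$ and $L^6$ norms of $u(t)$ on $|x-x_0-t|\le1$ are bounded below. Since $W\approx\jb{t}^{-2}$ there,
\[
\|W^{1/3}u(t)\|_{L^6}\gtrsim\jb{t}^{-2/3},\qquad\|\jb{x}^{-1}u(t)\|\gtrsim\jb{t}^{-1},\qquad E_s[u]\lesssim1.
\]

Normalise the two examples so that $E_s=1$, and call them $u^{(1)}$ and $u^{(2)}$. Both are real. The solution $u^{(1)}+iu^{(2)}$ has $E_s=2$ and dominates each of them in modulus. It therefore satisfies both reversed inequalities.

Finally, let $\beta<1/3$. If $|Q|=1$, then $F\approx x^{-2}$ as $x\to-\infty$. The same construction with $v=\chi(x+x_0+t)$ gives a solution in $\Sol$ with $\|F^\beta\tilde u(t)\|_{L^6(\tilde\M)}\gtrsim\jb{t}^{-2\beta}$.

In all other cases, fix the black hole. Then $F\approx W$ decays exponentially as $x\to-\infty$. For very negative $x_0$, take data with $Tu=0$ and $u=\chi(x-x_0)\psi$, where $\psi$ is a bump of height one and radius $W(x_0)^{1/2}$ on $S^2$. Then
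\[
E_s[u]^{1/2}\lesssim|x_0|^sW(x_0)^{1/2},\qquad\|F^\beta\tilde u(0)\|_{L^6(\tilde\M)}\approx W(x_0)^{\beta+1/6}.
\]
The ratio of the second quantity to the first is unbounded as $x_0\to-\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} L. Andersson and P. Blue, \emph{Hidden symmetries and decay for the wave equation on the Kerr spacetime}, Ann. of Math. 182 (2015).
\bibitem{AAG} Y. Angelopoulos, S. Aretakis, and D. Gajic, \emph{Late-time asymptotics for the wave equation on extremal Reissner--Nordstr\"om backgrounds}, arXiv:1807.03802.
\bibitem{Ar} S. Aretakis, \emph{Stability and instability of extreme Reissner--Nordstr\"om black hole spacetimes for linear scalar perturbations II}, arXiv:1110.2009.
\bibitem{BS} P. Blue and A. Soffer, \emph{Phase space analysis on some black hole manifolds}, arXiv:math/0511281.
\bibitem{BS2} P. Blue and A. Soffer, \emph{Improved decay rates with small regularity loss for the wave equation about a Schwarzschild black hole}, arXiv:math/0612168.
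\bibitem{BSt} P. Blue and J. Sterbenz, \emph{Uniform decay of local energy and the semi-linear wave equation on Schwarzschild space}, Comm. Math. Phys. 268 (2006).
\bibitem{BG} Yu. Brudnyi and M. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. 7 (1973).
\bibitem{BGH} N. Burq, C. Guillarmou, and A. Hassell, \emph{Strichartz estimates without loss on manifolds with hyperbolic trapped geodesics}, Geom. Funct. Anal. 20 (2010).
\bibitem{DR1} M. Dafermos and I. Rodnianski, \emph{The red-shift effect and radiation decay on black hole spacetimes}, Comm. Pure Appl. Math. 62 (2009).
\bibitem{DR2} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, arXiv:0910.4957.
\bibitem{DRS1} M. Dafermos, I. Rodnianski, and Y. Shlapentokh-Rothman, \emph{Decay for solutions of the wave equation on Kerr exterior spacetimes III: the full subextremal case $|a|<M$}, Ann. of Math. 183 (2016).
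\bibitem{DRS2} M. Dafermos, I. Rodnianski, and Y. Shlapentokh-Rothman, \emph{A scattering theory for the wave equation on Kerr black hole exteriors}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018); numbering as in arXiv:1412.8379.
\bibitem{DSS} R. Donninger, W. Schlag, and A. Soffer, \emph{On pointwise decay of linear waves on a Schwarzschild black hole background}, arXiv:0911.3179.
\bibitem{GV} J. Ginibre and G. Velo, \emph{Conformal invariance and time decay for non linear wave equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 47 (1987).
\bibitem{Hi} P. Hintz, \emph{A sharp version of Price's law for wave decay on asymptotically flat spacetimes}, arXiv:2004.01664.
\bibitem{MMTT} J. Marzuola, J. Metcalfe, D. Tataru, and M. Tohaneanu, \emph{Strichartz estimates on Schwarzschild black hole backgrounds}, Comm. Math. Phys. 293 (2010).
\bibitem{Ra} J. Ralston, \emph{Solutions of the wave equation with localized energy}, Comm. Pure Appl. Math. 22 (1969).
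\bibitem{Sb} J. Sbierski, \emph{Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes}, Anal. PDE 8 (2015).
\bibitem{Ta} D. Tataru, \emph{Local decay of waves on asymptotically flat stationary space-times}, Amer. J. Math. 135 (2013).
\bibitem{To} M. Tohaneanu, \emph{Strichartz estimates on Kerr black hole backgrounds}, Trans. Amer. Math. Soc. 364 (2012).
\bibitem{Ya} D. Yafaev, \emph{Mathematical Scattering Theory: Analytic Theory}, Amer. Math. Soc., 2010.
\end{thebibliography}

\end{document}
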